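\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\G}{\tilde G}
\newcommand{\M}{\mathcal M}

\title{Branching ratios of the pseudoscalar glueball\\ from the complete tree-level amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate decays of the pseudoscalar glueball in the $N_f=3$ extended linear sigma model, keeping all tree graphs of first order in the glueball coupling. Existing predictions, for both the ordinary and the fractional determinant, rest on contact vertices that violate the soft-pion theorem. We add mixing with $\eta$ and $\eta'$ and scalar and vector exchange, and obtain the amplitudes in closed form with flavour breaking included. Up to a common factor, the $KK\pi$, $KK_0^*$, $KK^*$ and $\pi a_0$ amplitudes are the same for all chirally invariant couplings without derivatives. For any power of the determinant, the channels with one $\eta$ or $\eta'$ depend on a single further number. With the ordinary determinant and a mass of 2.6 GeV, $\eta' f_0$ becomes the leading two-body mode and the $KK\pi$ width drops by an estimated factor of 30. For the $X(2370)$ we find $\Gamma_{KK^*}/\Gamma_{KK\pi}\approx0.03$, below the BESIII limit.
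\end{abstract}

\section{Introduction}

The self-interaction of gluons allows QCD to have bound states without valence quarks. Quenched lattice calculations place the lightest such state with $J^{PC}=0^{-+}$, called $\G$ below, near 2.6 GeV \cite{lattice}. Its identification depends on knowing how it decays.

Eshraim and Janowski \cite{EJ}, also with Giacosa and Rischke \cite{EJGR}, coupled $\G$ to the determinant of the meson field. They found $KK\pi$ to be the dominant mode, with a branching ratio of 47\%. BESIII has since measured four three-pseudoscalar modes of the candidate $X(2370)$ and set a limit on $KK^*(892)$ \cite{BES}. Giacosa, Jafarzade, Kov\'acs, Kov\'acs, Pisarski and Rennecke \cite{frac} fitted the four modes with fractional powers of the phase of the determinant. They used the contact vertex and left glueball--quarkonium mixing and intermediate scalars for future work. Chen \cite{Chen} treated final-state interactions dispersively, with fitted couplings.

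A contact vertex cannot be the whole leading-order amplitude. It is constant, whereas for $m_u=m_d=0$ the amplitude must vanish when a pion becomes soft \cite{Adler}. The other graphs cancel it exactly at that point. Among them are the mixing graphs, which Refs.~\cite{EJ,EJGR} dropped because the mixing is small. But the mixing and the contact vertex are both of first order in the glueball coupling.

In this paper we sum all these graphs, for a class of couplings that contains those of Refs.~\cite{EJ,frac}. The idea that a pseudoscalar glueball decays through its mixing with the singlet $\eta$ is old \cite{RSS,GN}, and a preference for $\eta^{(\prime)}f_0$ was found in a holographic model \cite{BR}. Our contribution is the complete amplitudes, their independence of the form of the coupling, and the resulting ratios. We give these for a mass $M=2.6$ GeV and for the $X(2370)$, with $M=2.359$ GeV \cite{BES}.

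\section{The chiral Lagrangian}

We take $\mathcal L=\mathcal L_{mes}-\G\,O(\Phi)$, where $\Phi$ is the $3\times3$ matrix of scalar and pseudoscalar mesons. The function $O$ is odd under parity and invariant under $SU(3)_L\times SU(3)_R$. The choices of Refs.~\cite{EJ} and \cite{frac} are
\begin{equation}
O_{det}=-ic\,(\det\Phi-\det\Phi^\dagger),\qquad
O_{ph}\propto\sin\!\big(\tfrac{\nu}{3}\arg\det\Phi\big),\quad \nu=1,2,\dots
\end{equation}
The mesonic part is the extended linear sigma model \cite{eLSM}, on which Ref.~\cite{EJ} is based:
\begin{align}
\mathcal L_{mes}={}&\Tr|D_\mu\Phi|^2-C_1\Tr\Phi^\dagger\Phi-\lambda_2\Tr(\Phi^\dagger\Phi)^2+\Tr H(\Phi+\Phi^\dagger)-U(\Phi)\nonumber\\
&-\tfrac14\Tr(L_{\mu\nu}^2+R_{\mu\nu}^2)+\Tr\big(\tfrac12C_2+\Delta\big)(L_\mu^2+R_\mu^2)
+\tfrac{ig_2}{2}\Tr\big(L_{\mu\nu}[L^\mu,L^\nu]+R_{\mu\nu}[R^\mu,R^\nu]\big)\nonumber\\
&+h_2\Tr\big(|L_\mu\Phi|^2+|\Phi R_\mu|^2\big)+2h_3\Tr L_\mu\Phi R^\mu\Phi^\dagger .
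\end{align}
Here $D_\mu\Phi=\partial_\mu\Phi-ig_1(L_\mu\Phi-\Phi R_\mu)$, $L_{\mu\nu}=\partial_\mu L_\nu-\partial_\nu L_\mu$, and $\Delta=\mathrm{diag}(\delta_u,\delta_d,\delta_s)$ with $\delta_u=\delta_d=0$. The anomaly term is $U=-c_1(\det\Phi-\det\Phi^\dagger)^2$. The vacuum is $\Sigma_0=\mathrm{diag}(v_u,v_d,v_s)$ with $v_u=v_d=v=\phi_N/2$ and $v_s=\phi_S/\sqrt2$. It fixes the diagonal matrix $H$ through $H_j=v_j(C_1+2\lambda_2v_j^2)$.

All numbers below are in powers of GeV. We use the fit of Ref.~\cite{eLSM}:
\begin{gather*}
C_1=-0.9183,\quad C_2=0.4135,\quad c_1=450.54,\quad \delta_s=0.1511,\quad \lambda_2=68.297,\\
g_1=5.8433,\quad g_2=3.0250,\quad h_2=9.8796,\quad h_3=4.8667,\quad \phi_N=0.1646,\quad\phi_S=0.1262 .
\end{gather*}
The couplings $\lambda_1,h_1,g_3,\dots,g_6$, which that fit leaves open, are set to zero.

\paragraph{Polar variables.}
On-shell tree amplitudes are unchanged by an invertible local redefinition of the fields \cite{CWZ}. We use the standard polar form
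\begin{equation}
\Phi=\xi\Sigma\xi,\quad L_\mu=\xi(V_\mu+A_\mu)\xi^\dagger,\quad R_\mu=\xi^\dagger(V_\mu-A_\mu)\xi,\qquad
\xi=e^{i\Pi/2},\quad\Sigma=\Sigma_0+S,
\end{equation}
with Hermitian $\Pi$ and $S$. It is invertible near the vacuum because $v_i+v_k>0$.

Let $\Theta=\Tr\Pi$. Since $\xi e^{-i\Theta/6}\in SU(3)$, a chiral rotation brings $\Phi$ to $e^{i\Theta/3}\Sigma$. Hence $O$ and $U$ depend only on $\Sigma$ and $\Theta$, and parity gives
\begin{equation}
O=o(\Sigma)\,\Theta+\mathcal O(\Theta^3),\qquad U=\chi(\Sigma)\,\Theta^2+\mathcal O(\Theta^4).\label{OU}
\end{equation}
\emph{In these variables the glueball has no vertex containing a pion or a kaon.} The contact vertices of Refs.~\cite{EJ,frac} are therefore a property of the linear parametrization.

We take $o\propto(\det\Sigma)^\alpha$ and $\chi\propto(\det\Sigma)^\gamma$, and from now on $o\neq0$ and $\chi$ denote the vacuum values. The model of Ref.~\cite{EJ} has $(\alpha,\gamma)=(1,2)$ and $o=2cv^2v_s$. In Ref.~\cite{frac} both $O$ and $U$ depend on the phase alone, so $(\alpha,\gamma)=(0,0)$. In each case the $\eta$ and $\eta'$ masses fix $\chi=4c_1v^4v_s^2$.

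Write $\xi^\dagger\partial_\mu\xi=i(a_\mu+w_\mu)$, with
\[
a_\mu=\tfrac12\partial_\mu\Pi-\tfrac1{48}[\Pi,[\Pi,\partial_\mu\Pi]]+\dots,\qquad w_\mu=-\tfrac i8[\Pi,\partial_\mu\Pi]+\dots
\]
We count $\Pi$, $A$ and $\G$ as first order, and $S$ and $V$ as second order. Through fourth order,
\begin{align}
\mathcal L={}&\Tr\big(\partial_\mu\Sigma+i[w_\mu-g_1V_\mu,\Sigma]\big)^2+\Tr\{a_\mu-g_1A_\mu,\Sigma\}^2
-\tfrac12\Tr\mathcal V_{\mu\nu}^2+ig_2\Tr\mathcal V_{\mu\nu}[A^\mu,A^\nu]\nonumber\\
&+2h_2\Tr\Sigma^2(V^2+A^2)+2h_3\Tr(V_\mu\Sigma V^\mu\Sigma-A_\mu\Sigma A^\mu\Sigma)\nonumber\\
&+\Tr\big(\tfrac12C_2+\xi^\dagger\Delta\xi\big)(V+A)^2+\Tr\big(\tfrac12C_2+\xi\Delta\xi^\dagger\big)(V-A)^2\nonumber\\
&+\Tr\Sigma(\xi H\xi+\xi^\dagger H\xi^\dagger)-C_1\Tr\Sigma^2-\lambda_2\Tr\Sigma^4-U-\G O,\label{polar}
\end{align}
where $\mathcal V_{\mu\nu}=\partial_\mu V_\nu+i[a_\mu,A_\nu]-(\mu\leftrightarrow\nu)$. The axial field strength is absent because $A$ is a gradient at first order.

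\paragraph{Masses and mixing.}
For each pair of flavours $ik$ define $\epsilon=v_k-v_i$ and
\begin{gather}
\mu_\pm=C_2+\delta_i+\delta_k+h_2(v_i^2+v_k^2)\pm2h_3v_iv_k,\qquad
m_V^2=\mu_++g_1^2\epsilon^2,\qquad \bar z=\mu_+/m_V^2,\nonumber\\
z=1-b=\frac{\mu_-}{\mu_-+g_1^2(v_i+v_k)^2},\qquad F^2=\tfrac14z(v_i+v_k)^2,\\
F^2m^2=\tfrac14(H_i+H_k)(v_i+v_k),\qquad \bar z\bar m^2=C_1+2\lambda_2(v_i^2+v_iv_k+v_k^2).\nonumber
\end{gather}
The masses $m$, $\bar m$ and $m_V$ are those of the pseudoscalar (without the anomaly), the scalar and the vector. The usual renormalization constants are $Z=z^{-1/2}$. We label the nonstrange, $us$ and $ss$ entries by $N$, $K$ and $S$:
\[
\begin{array}{c|cccc}
&z&F&m^2&\bar m^2\\\hline
N&0.3423&0.04815&0.0201&1.857\\
K&0.3887&0.05347&0.2353&2.102\\
S&0.4225&0.05800&0.4011&2.345
\end{array}
\]
The scalars $a_0,K_0^*,\sigma_N,\sigma_S$ stand for $a_0(1450)$, $K_0^*(1430)$, $f_0(1370)$ and the $\bar ss$ state near 1.5 GeV. We use the model masses throughout.

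The quadratic terms of Eq.~(\ref{polar}) are stationary at $A_{ik}=b_{ik}a_{ik}/g_1$. Corrections to this solution are of third order, so they enter $\mathcal L$ only at sixth order. Inserting it gives
\begin{equation}
\mathcal L_2=\sum_{ik}F_{ik}^2\big(|\partial\Pi_{ik}|^2-m_{ik}^2|\Pi_{ik}|^2\big)-\chi\Theta^2-o\,\G\Theta ,\label{L2}
\end{equation}
where $|X_{ik}|^2=X_{ik}X_{ki}$. An off-diagonal meson has wave function $\Pi_{ik}=1/(\sqrt2F_{ik})$. An isoscalar $P$ has $\Pi=\mathrm{diag}(\theta_N^P,\theta_N^P,\theta_S^P)$ and $\Theta^P=2\theta_N^P+\theta_S^P$. Diagonalizing Eq.~(\ref{L2}) gives
\[
\eta:\ m^2=0.2590,\ \ \theta^\eta=(7.390,-8.564);\qquad
\eta':\ m^2=0.9259,\ \ \theta^{\eta'}=(7.295,\,8.676).
\]

A glueball of unit amplitude and $p^2=M^2$ induces a diagonal field $\theta^G$. By Eq.~(\ref{L2}) it obeys $2F_j^2(M^2-m_j^2)\theta_j^G=o+2\chi\Theta^G\equiv J$. The solution is
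\begin{equation}
\theta_j^G=\frac{J}{2F_j^2(M^2-m_j^2)},\qquad J=oR,\qquad
R=\frac{(M^2-m_N^2)(M^2-m_S^2)}{(M^2-m_\eta^2)(M^2-m_{\eta'}^2)} .\label{mix}
\end{equation}
At first order in $o$, every graph therefore has either a mesonic vertex with one leg $\theta^G$ or a glueball vertex from Eq.~(\ref{OU}).

Consider final states with at most one $\eta$ or $\eta'$. The $\Theta^3$ and $\Theta^4$ terms cannot contribute to them. What remains of $O$ and $U$ is the vertex
\begin{equation}
-(\alpha o+2\gamma\chi\Theta^G)\,\Theta^P\sum_j\frac{S_{jj}}{v_j}=-J\beta\,\Theta^P\sum_j\frac{S_{jj}}{v_j},\qquad
\beta=\frac{\alpha}{R}+\gamma\Big(1-\frac1R\Big).\label{beta}
\end{equation}
This proves the following statement. \emph{The amplitudes for $\pi a_0$, $KK_0^*$, $KK^*$ and $KK\pi$ depend on $O$ only through the overall factor $J$. Those with one $\eta$ or $\eta'$ depend in addition only on $\beta$, and linearly.}

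The first part holds for arbitrary $o(\Sigma)$ and $\chi(\Sigma)$. If these involve invariants other than $\det\Sigma$, then $\beta$ splits into a nonstrange and a strange value. For $O_{det}$ one has $\beta=1.115$ at $M=2.6$ and $\beta=1.140$ at $M=2.359$. The phase model has $\beta=0$ for every $\nu$.

\paragraph{Mesonic vertices.}
The terms of Eq.~(\ref{polar}) that contain $S$, $V$ or $w$, apart from Eq.~(\ref{beta}), can be written as
\begin{equation}
\sum_{ik}\Big\{|\partial S+i\epsilon(w-g_1V)|^2-\bar z\bar m^2|S|^2+\mu_+|V|^2-\tfrac12|(V+T)_{\mu\nu}|^2+S^*\sigma^0+V^*\!\cdot n\Big\}_{ik},\label{SV}
\end{equation}
where $X_{\mu\nu}=\partial_\mu X_\nu-\partial_\nu X_\mu$. The sources $w,T,\sigma^0,n$ are bilinear in $\Pi$. For incoming waves $1=(ij)$ and $2=(jk)$ with momenta $p_1$ and $p_2$, they are
\begin{align}
w&=\tfrac18(p_1-p_2),\qquad T=-\Omega w,\qquad \Omega=\frac{b_1+b_2}{g_1}-\frac{g_2b_1b_2}{g_1^2},\nonumber\\
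\sigma^0&=-\tfrac14\Lambda\,p_1\!\cdot p_2-\tfrac14(H_i+2H_j+H_k),\nonumber\\
\Lambda&=2z_1z_2(v_i+2v_j+v_k)+\frac{2b_1b_2}{g_1^2}\big[h_2(v_i+v_k)-2h_3v_j\big],\\
n&=-\frac1{2g_1}\big[(\delta_j-\delta_i)b_2\,p_2+(\delta_k-\delta_j)b_1\,p_1\big].\nonumber
\end{align}
The source $T$ comes from completing the square in $\mathcal V_{\mu\nu}$, because the commutators of two gradients form a curl. The source $\sigma^0$ collects the terms linear in $S$ from the anticommutator, $h_2$, $h_3$ and $H$. The source $n$ comes from $-i\Tr[\Pi,\Delta]\{V,A\}$.

The other quartic terms of Eq.~(\ref{polar}) are
\begin{align}
&-\tfrac1{12}\sum_{ik}F_{ik}^2\,\partial^\mu\Pi_{ki}\,[\Pi,[\Pi,\partial_\mu\Pi]]_{ik}
+\tfrac1{192}\Tr H\{\Pi,\{\Pi,\{\Pi,\{\Pi,\Sigma_0\}\}\}\}\nonumber\\
&-\tfrac14\Tr[\Pi,[\Pi,\Delta]]A^2-\tfrac12g_2^2\Tr[A_\mu,A_\nu]^2 .\label{L4}
\end{align}

The shift $V=\hat V+(g_1\epsilon^2w-ig_1\epsilon\,\partial S-n/2)/m_V^2$ decouples the scalar from the vector. Each term of Eq.~(\ref{SV}) becomes
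\begin{equation}
\bar z\big(|\partial S|^2-\bar m^2|S|^2\big)+S^*\sigma+m_V^2|\hat V|^2-\tfrac12|(\hat V+Y)_{\mu\nu}|^2
+\bar z\epsilon^2|w|^2+\frac{g_1\epsilon^2}{m_V^2}\,n^*\!\cdot w-\frac{|n|^2}{4m_V^2}.\label{diag}
\end{equation}
Here $Y=-\tau w/m_V^2$ up to a gradient, and
\begin{align}
\sigma_{ijk}&=\sigma^0-\tfrac14\bar z\epsilon\,(p_1^2-p_2^2)-\frac{g_1\epsilon}{m_V^2}\,(p_1+p_2)\cdot n,\nonumber\\
\tau_{ijk}&=m_V^2\Omega-g_1\epsilon^2-\big[(\delta_k-\delta_j)b_1-(\delta_j-\delta_i)b_2\big]/g_1 .\label{vert}
\end{align}
With all legs on shell, these vertices give $\Gamma_\rho=161$, $\Gamma_{K^*}=44.6$, $\Gamma_{a_0}=266$ and $\Gamma_{K_0^*\to K\pi}=285$ MeV. These agree with the values obtained in the linear basis in Ref.~\cite{eLSM}.

\section{Results}

\paragraph{Two-body decays.}
For a single flavour one has $\Lambda=8\kappa_jv_jz_j$, where
\[
\kappa_j=z_j+\frac{b_j^2(h_2-h_3)}{2g_1^2z_j},\qquad \kappa_N=0.4351,\quad\kappa_S=0.4804 .
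\]
Define
\begin{equation}
y_j(x,m_P^2)=\frac{\kappa_j(M^2+m_P^2-x)-m_j^2}{M^2-m_j^2}.
\end{equation}
We insert Eq.~(\ref{mix}) into the vertices (\ref{vert}) and add Eq.~(\ref{beta}). With $x$ the squared scalar mass and $P=\eta,\eta'$, this gives
\begin{gather}
\M_{\pi a_0}=\frac{Jy_N}{2vF_N},\qquad
\M_{P\sigma_N}=\frac{J(\theta_N^Py_N-\beta\Theta^P)}{v},\qquad
\M_{P\sigma_S}=\frac{J(\theta_S^Py_S-\beta\Theta^P)}{\sqrt2\,v_s},\nonumber\\
\M_{KK_0^*}=\frac{\theta_N^G\sigma_{uus}+\theta_S^G\sigma_{uss}}{2F_K\sqrt{\bar z_K}},\qquad
|\M_{KK^*}|=\frac{|\theta_N^G\tau_{uus}-\theta_S^G\tau_{uss}|\,M|\vec p\,|}{4F_Km_{K^*}} .\label{two}
\end{gather}
The width is $|\vec p\,||\M|^2/(8\pi M^2)$, multiplied by 3 for $\pi a_0$ and by 4 for the two kaonic modes. The vector vertices are $\tau_{uus}=0.12493$ and $\tau_{uss}=0.14953$. At $M=2.6$ the other inputs are
\[
R=1.130,\qquad\theta^G=(32.00,\,23.37)J,\qquad\sigma_{uus}=0.05397,\qquad\sigma_{uss}=0.08223 .
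\]
Table~\ref{t1} lists the results. If the isoscalar scalars are mixed as in Ref.~\cite{EJ}, the amplitudes for the physical $f_0$ states are the corresponding linear combinations of $\M_{P\sigma_N}$ and $\M_{P\sigma_S}$.

\begin{table}[h]\centering\small
\begin{tabular}{|l|c|c|c|c|}\hline
Channel&$M=2.359$ GeV&$M=2.6$ GeV&$O_{det}$, 2.6 GeV&Ref.~\cite{EJ}\\\hline
$KK_0^*$&0.74&0.85&0.85&0.72\\
$KK^*$&0.052&0.056&0.056&--\\
$\eta\sigma_N$&$0.165(1-2.73\beta)^2$&$0.169(1-2.55\beta)^2$&0.57&$3\times10^{-5}$\\
$\eta'\sigma_N$&$0.0646(1-8.86\beta)^2$&$0.142(1-8.54\beta)^2$&10.3&0.47\\
$\eta\sigma_S$&$0.0480(1+2.95\beta)^2$&$0.0648(1+2.50\beta)^2$&0.93&0.18\\
$\eta'\sigma_S$&closed&$0.0444(1-7.88\beta)^2$&2.7&0.099\\\hline
\end{tabular}
\caption{Tree-level two-body widths divided by $\Gamma_{\pi a_0}$. The last column is the contact result at 2.6 GeV for $\sigma_S=f_0(1500)$, obtained with slightly different masses and condensates.}\label{t1}
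\end{table}

Let $\M_c$ be the contact amplitude of $O_{det}$ in the linear basis, evaluated with the same parameters. For $\pi a_0$ one has $\M/\M_c=Ry_N=0.356$ at 2.6 GeV, so the width falls by a factor of 8. The same factor applies to $KK_0^*$. In contrast, the $\eta'\sigma_N$ width rises by a factor of 2.7. The seven two-body widths add up to $0.80\,c^2$ MeV. Of this sum, $\eta'\sigma_N$ takes 63\% and $\eta'\sigma_S$ takes 16\%.

The $KK^*$ amplitude vanishes for exact flavour symmetry, as it must for a singlet \cite{Lipkin}. Equation~(\ref{two}) fixes its size once the symmetry is broken. Its two terms cancel to about 12\%, so it is more sensitive to the input parameters than the other kaonic mode.

\paragraph{Three-body decays.}
We use flavour-ordered amplitudes, as is customary for chiral Lagrangians \cite{KNT}. Take incoming legs $1=(ij)$, $2=(jk)$, $3=(kl)$ and $4=(li)$. Eliminating $S$ and $\hat V$ from Eq.~(\ref{diag}) and adding Eq.~(\ref{L4}) gives
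\begin{align}
\mathcal A(1234)={}&E(12|34)+E(23|41)+\sum_{\rm cyclic}\Big\{-\frac{F_1^2}{12}(p_1^2+3p_1\!\cdot p_3)+\frac{H_i}{96}(v_i+2v_j+3v_k+2v_l)\nonumber\\
&+\frac{(\delta_i-2\delta_j+\delta_k)\,b_3b_4}{16g_1^2}\,p_3\!\cdot p_4
-\frac{g_2^2b_1b_2b_3b_4}{16g_1^4}\big[p_1\!\cdot p_3\;p_2\!\cdot p_4-p_1\!\cdot p_2\;p_3\!\cdot p_4\big]\Big\},\label{master}\\
E(12|34)={}&\frac{\sigma_{12}\sigma_{34}}{2\bar z(\bar m^2-x)}
-\frac{\tau_{12}\tau_{34}\big[x\,(p_1-p_2)\cdot(p_3-p_4)+(p_1^2-p_2^2)(p_3^2-p_4^2)\big]}{32m_V^2(m_V^2-x)}\nonumber\\
&+2\bar z\epsilon^2\,w_{12}\!\cdot w_{34}+\frac{g_1\epsilon^2}{m_V^2}(n_{12}\!\cdot w_{34}+n_{34}\!\cdot w_{12})-\frac{n_{12}\!\cdot n_{34}}{2m_V^2}.\nonumber
\end{align}
Here $x=(p_1+p_2)^2$, the subscripts name the pair of legs entering a vertex, and $\bar z,\bar m,m_V,\epsilon$ refer to the exchanged flavours $ik$.

The decay amplitude is $\mathcal A$ times the four wave functions, one of them $\theta^G$, summed over flavours and over the six cyclic orderings. For a final state with $P=\eta$ or $\eta'$, Eq.~(\ref{beta}) adds
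\begin{equation}
-J\beta\,\Theta^P\sum_j\frac{\sigma_j}{2v_j(\bar m_j^2-s)} .\label{add}
\end{equation}
Here $s$ is the squared mass of the $\pi\pi$ or $K\bar K$ pair, and $\sigma_j$ is the source of $S_{jj}$ that this pair produces, wave functions included. Equations~(\ref{master}) and (\ref{add}) are the complete amplitudes for $KK\pi$, $\eta^{(\prime)}\pi\pi$ and $\eta^{(\prime)}KK$. The decay into three pions is forbidden by $G$ parity.

For $P\pi\pi$ the isoscalar legs commute with the pions, so all commutator terms cancel. With $X(x,m^2)=\kappa_N(x-m^2-m_\pi^2)+m_\pi^2$, one finds
\begin{align}
\M_{P\pi^+\pi^-}=\frac{J}{2v^2}\Big\{&\frac{X(s,m_\pi^2)\,[\beta\Theta^P-\theta_N^Py_N(s,m_P^2)]}{m_{\sigma_N}^2-s}
+\frac{\theta_N^Pm_\pi^2}{z_N(M^2-m_\pi^2)}\nonumber\\
&-\theta_N^P\Big[\frac{X(t,m_P^2)\,y_N(t,m_\pi^2)}{m_{a_0}^2-t}+(t\to u)\Big]\Big\}.\label{ppP}
\end{align}

For $KK\pi$ three orderings contribute, with the glueball on the $u$, $d$ or $s$ line. In the flavour-symmetric chiral limit their sum is
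\begin{equation}
\frac{\M_{KK\pi}}{\M_c}=\frac{R\,\kappa^2z}{2M^2}\sum_{x=s,t,u}\frac{x(M^2-x)}{x-\bar m^2}.\label{sym}
\end{equation}
The factor $\kappa_N^2z_N=0.065$ explains why the contact approximation fails so badly in this channel. With the fitted flavour breaking and $M=2.6$, Eq.~(\ref{master}) gives
\begin{equation}
\frac{\M_{KK\pi}}{\M_c}=0.079-0.0095\,s-\frac{0.062}{m_{a_0}^2-s}
-\Big[\frac{0.060}{m_{K_0^*}^2-t}+\frac{0.0022\,(u-s+1.79)}{m_{K^*}^2-t}+(t\leftrightarrow u)\Big].\label{KKpi}
\end{equation}
We have not displayed the quadratic polynomial proportional to $g_2^2$, which stays below 0.01 on the Dalitz plot. In the middle of the plot the pole-free part is about 5\% of the contact vertex. The $KK\pi$ mode is therefore resonant, not direct.

\paragraph{Checks.}
First set $H_u=H_d=0$ and let one pion become soft. In Eq.~(\ref{ppP}) this means $s=0$, $t=m_P^2$ and $u=M^2$, and each term vanishes separately. For $KK\pi$ the soft point is $s=M^2$, $t=u=m_K^2$. With $\epsilon=v_s-v$, the definitions above imply
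\[
F_K^2-F_N^2=\frac{\epsilon\Lambda_{uus}}8+\frac{\delta_sb_Nb_K}{4g_1^2},\qquad
F_S^2-F_K^2=\frac{\epsilon\Lambda_{uss}}8+\frac{\delta_sb_Sb_K}{4g_1^2},\qquad
\bar z_Km_{K_0^*}^2=\frac{H_s}{\epsilon}.
\]
These identities reduce the sum of the three orderings to
\[
\tfrac13\big[F_N^2M^2\theta_N^G-F_S^2(M^2-m_S^2)\theta_S^G\big],
\]
which is zero by Eq.~(\ref{mix}). The soft-pion theorem thus holds for any strange-quark mass.

Second, remove the spin-one fields, so that $z=\kappa=1$, and let $M$ be much larger than all meson masses. Then Eq.~(\ref{sym}) tends to 1. For $\beta=1$, Eq.~(\ref{ppP}) tends to $-J\theta_S^P/(2v^2)$, which is the contact vertex of $O_{det}$. The earlier amplitudes are recovered in this limit, which is far from the actual parameters.

\paragraph{Integrated three-body widths.}
The poles lie inside the Dalitz plot, so integration needs an assumption beyond tree level. We replace $m^2$ by $m^2-im\Gamma$ in the resonance denominators. For $a_0$, $K_0^*$, $\sigma_N$, $\sigma_S$ and $K^*$ we use the total widths of the model, about $0.266$, $0.30$, $0.67$, $0.59$ and $0.045$ GeV.

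Apart from the small vector and $g_2^2$ terms, each amplitude then has the form $C(s)+r[(\zeta-q)^{-1}+(\zeta+q)^{-1}]$. Here $q=(t-u)/2$ runs over an interval $[-h,h]$, and $\zeta$ is the complex squared mass of the crossed-channel scalar minus $(t+u)/2$. With $\ell=\ln[(\zeta+h)/(\zeta-h)]$,
\begin{equation}
\int|\M|^2dq=2h|C|^2+4\,\mathrm{Re}(C^*r\ell)+2|r|^2\Big(\frac{\mathrm{Re}\,\ell}{\mathrm{Re}\,\zeta}-\frac{\mathrm{Im}\,\ell}{\mathrm{Im}\,\zeta}\Big).
\end{equation}
We evaluated the remaining $s$ integrals by hand with 3 to 13 nodes. The small terms were included approximately in $KK\pi$, with the $K^*$ in the narrow-width limit, and neglected in $\eta'KK$. Table~\ref{t2} therefore contains estimates. We expect a numerical accuracy of about 5\%, and a larger dependence on the treatment of the broad $f_0$ states.

\begin{table}[h]\centering\small
\begin{tabular}{|l|c|c|c|}\hline
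&$\eta\pi\pi$&$\eta'\pi\pi$&$\eta'KK$\\\hline
2.6 GeV, any $\beta$&$0.41-0.53\beta+0.36\beta^2$&$0.13-0.76\beta+1.95\beta^2$&$0.15-0.64\beta+1.54\beta^2$\\
\quad$O_{det}$, complete&0.27&1.7&1.4\\
\quad$O_{det}$, contact \cite{EJ}&0.34&0.20&0.040\\\hline
2.359 GeV, any $\beta$&$0.43-0.54\beta+0.36\beta^2$&$0.11-0.40\beta+1.03\beta^2$&$0.084-0.20\beta+0.55\beta^2$\\
\quad$O_{det}$, complete&0.28&0.99&0.57\\
\quad$O_{ph}$, complete&0.43&0.11&0.084\\
\quad$O_{ph}$, contact \cite{frac}&1.34&0.69&0.096\\
\quad BESIII, central \cite{BES}&0.98&0.60&0.12\\\hline
\end{tabular}
\caption{Three-body widths divided by $\Gamma_{KK\pi}$. The complete results are estimates that include the intermediate resonances and their interference.}\label{t2}
\end{table}

For $O_{det}$ at 2.6 GeV we obtain $\Gamma_{KK\pi}\approx0.09\,c^2$ MeV, against $2.5\,c^2$ MeV from the contact vertex. This mode now falls behind both $\eta'\pi\pi$ and $\eta'KK$. The same reduction applies to the absolute $KK\pi$ width inferred from instantons in Ref.~\cite{GJP}.

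At both masses, and for every coupling of the class considered,
\begin{equation}
\Gamma_{KK^*}/\Gamma_{KK\pi}\approx0.03 .\label{Kstar}
\end{equation}
BESIII finds this ratio to be below 0.081 at 90\% confidence level \cite{BES}.

For $KK\pi$, $\eta\pi\pi$, $\eta'\pi\pi$ and $\eta'KK$, the measured product branching fractions are $3.25^{+0.77}_{-0.79}$, $3.20^{+0.91}_{-1.00}$, $1.94^{+0.33}_{-0.88}$ and $0.39\pm0.11$, in units of $10^{-4}$ \cite{BES,frac}. Fitting only the normalization, with three degrees of freedom, we find $\chi^2\approx20$ for the determinant and $\chi^2\approx6$ for the phase model. If $\beta$ is also free, the minimum is $\chi^2\approx4$ near $\beta=-0.15$.

The preference for the phase coupling found in Ref.~\cite{frac} thus survives. However, our fit is worse than the value $\chi^2=1.82$ obtained there. That close agreement belongs to the contact approximation and is lost when the interaction is embedded in the present mesonic Lagrangian. The extraction of the $KK\pi$ yield has also been questioned \cite{Dong}.

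\section{Conclusions}

We have derived the complete tree-level amplitudes for the decays of a pseudoscalar glueball into a scalar and a pseudoscalar, into $KK^*$, and into the five three-pseudoscalar channels that contain pions or kaons. They satisfy the soft-pion theorem and do not depend on the choice of field variables. The $KK\pi$ amplitude arises entirely from mixing with $\eta$ and $\eta'$ in polar variables, so its shape is the same for all couplings. The ordinary and fractional determinants differ, in these channels, only through the number $\beta$.

With the determinant coupling, the predicted dominance of $KK\pi$ disappears and $\eta'f_0$ is the leading two-body mode. The ratios $\Gamma_{KK_0^*}/\Gamma_{\pi a_0}$ and $\Gamma_{KK^*}/\Gamma_{KK\pi}$ test the glueball hypothesis within this model without reference to the form of the coupling. An improvement of the BESIII limit by a factor of three would reach Eq.~(\ref{Kstar}).

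The amplitudes and Table~\ref{t1} are exact at tree level for the stated Lagrangian, whereas Table~\ref{t2} and Eq.~(\ref{Kstar}) depend on the prescription for the widths. Nonzero $g_3,\dots,g_6$ would add four-derivative terms to the three-body amplitudes. We have not treated modes with three isoscalars or three-body modes with spin-one mesons, so we quote ratios rather than absolute branching fractions. The model also lacks the scalar glueball, the $a_0(980)$ and the $f_0(980)$. The last two are seen in $X(2370)$ decays and will be needed for a precise comparison with the data.

\end{document}
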